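\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bU}{\mathbf U}
\newcommand{\p}{\partial}

\begin{document}

\title{Baxter's $Q$-operators for inhomogeneous elliptic spin chains of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the periodic spin chain with Belavin's $\ZZ_n$-symmetric elliptic $R$-matrix, with an arbitrary complex spin and an arbitrary inhomogeneity at each site. We construct all $n$ Baxter $Q$-operators as explicit difference operators with local kernels, and compute their quantum Wronskian.
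\end{abstract}

\section{Introduction}

Baxter solved the 8-vertex model \cite{Baxter} with the help of an operator $\bQ(\lambda)$ that commutes with the transfer matrix and obeys a second order difference equation in $\lambda$. For models of type $sl_n$ this equation has order $n$ (see \cite{KLWZ}). In a suitable normalization it reads
\begin{equation}\label{tq0}
\sum_{r=0}^{n}(-1)^r\,\bT_r(\lambda)\,\bQ(\lambda+r\delta)=0,
\end{equation}
where $\bT_r$ is the transfer matrix with auxiliary space $\Lambda^r\CC^n$. A complete description of the $Q$-operators of a model consists of $n$ commuting solutions of (\ref{tq0}) and the value of their Wronskian.

For chains with elliptic $R$-matrix and infinite-dimensional spaces at the sites, an explicit $Q$-operator was found by Zabrodin \cite{Z}. He treated the homogeneous chain with $n=2$ and obtained $\bQ(\lambda)$ as a half-infinite difference operator, a normally ordered product of elliptic hypergeometric series. Two problems were left open there. First, for an inhomogeneous chain the method gives only non-commuting ``pre-$Q$-operators''. To pass to a $Q$-operator one has to invert one of them, and the result was not expected to have a kernel made of local factors. Second, even in the homogeneous case the Wronskian was found only up to an unknown operator factor.

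Let us recall the later work closest to ours. Chicherin, Derkachov, Karakhanyan and Kirschner \cite{CDKK} obtained the $Q$-operators of the same homogeneous $n=2$ chain as integral operators. Inhomogeneous chains and higher rank were treated for rational $R$-matrices by Derkachov and Manashov \cite{Der,DM}. For elliptic chains with finite-dimensional spaces at the sites there are Takebe's construction \cite{Takebe} and, for models of face type, the traces over asymptotic representations of Felder and Zhang \cite{FZ,Zhang}. Bazhanov and Sergeev \cite{BS} introduced an elliptic lattice model with continuous $n$-component spins; its relation to Belavin's $R$-matrix \cite{Belavin} is explained in \cite{Yagi}. The chain with one site is the Ruijsenaars model \cite{Has}. For it, Noumi and Sano \cite{NS} found a sequence of commuting finite difference operators, and Rains and Rosengren \cite{RR} found a commuting family of integral operators.

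In this paper we remove both restrictions of \cite{Z}. The rank is arbitrary, and every site has its own complex spin and its own inhomogeneity. We give all $n$ solutions of (\ref{tq0}) by a single formula. Their kernels are products of nearest-neighbour weights, and each weight is a finite sum. The Wronskian relation contains no unknown factor. The operator of \cite{Z} and the Noumi--Sano operators are limiting cases of the first of the $n$ solutions.

Our operators depend on two spectral parameters. Each is a product of a solution of (\ref{tq0}) and a solution of the adjoint equation. That such products are natural objects is known from trigonometric and rational models \cite{BLZ,Der}. As in \cite{Baxter,Z}, the kernels are made of vacuum vectors, but the argument is different. Instead of inverting a pre-$Q$-operator, we invert the operator
\begin{equation}\label{D}
\bD=\sum_{r=0}^n(-1)^r\,\bT_r(\lambda)\,e^{r\delta\p_\lambda}
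\end{equation}
itself. Its inverse in powers of $e^{\delta\p_\lambda}$ is the well-known generating function of the symmetrically fused transfer matrices \cite{KLWZ}. There are $n+1$ expansions of $\bD^{-1}$, one for each choice of the dominant term in (\ref{D}). We show that all of them have local kernels. The $Q$-operators are the differences of consecutive expansions, continued analytically in the power of $e^{\delta\p_\lambda}$. Their commutativity then follows from that of the transfer matrices.

The result is stated in Sec.\,2, and Sec.\,3 contains preliminaries. The local weights are studied in Sec.\,4. In Sec.\,5 we introduce the vacuum vectors and invert $\bD$. The theorem is proved in Sec.\,6 for spectral parameters in one lattice $\lambda+\delta\ZZ$, and in Sec.\,7 in general. Sec.\,8 gives consequences and special cases, including the factor left undetermined in \cite{Z}. Sec.\,9 describes what is not covered. Appendix A lists the properties of special functions that we use. Appendix B proves that the transfer matrices commute.

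\section{The main result}

Fix $\tau$ and $\delta$ in the upper half-plane, with $\delta\notin\mathbb Q+\mathbb Q\tau$. (In the notation of \cite{Z}, $\delta=2\eta$.) We write $[v]=\theta_1(v|\tau)$ and denote by $\gamma(v)$ the elliptic gamma-function, normalized so that $\gamma(v+\delta)=[v]\gamma(v)$; see Appendix A. For $a\in\CC$ and $x\in\CC^n$ we put
$$
[v]_a=\frac{\gamma(v+a\delta)}{\gamma(v)},\qquad |x|=\sum_{i}x_i,\qquad \Delta(x)=\prod_{i<l}[x_i-x_l].
$$

Let $n\ge2$ and $N\ge1$. A site $k\in\ZZ/N\ZZ$ of the chain carries variables $x^k=(x^k_1,\dots,x^k_n)$ and two complex parameters $c_k,d_k$. Its spin is $\ell_k=(d_k-c_k)/(2\delta)$ and its inhomogeneity is $(c_k+d_k)/2$. We use the notation
$$
y^k_i=x^{k+1}_i+\frac{c_k-d_{k+1}}{n},\qquad
\omega^k_r(\lambda)=\lambda-c_k+\sum_{i\le r}(y^k_i-x^k_i),\qquad
\p_j=\sum_k\frac{\p}{\p x^k_j}.
$$
For an array $\alpha=(\alpha^k_i)$, let $\bE^\alpha$ be the shift operator $x\mapsto x+\delta\alpha$. Consider the $n\times n$ matrix
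\begin{equation}\label{M}
M_{ba}(x,y;u)=\frac{[u+y_b-x_a]}{[u]}\prod_{i\ne a}\frac{[y_b-x_i]}{[x_a-x_i]}.
\end{equation}
The transfer matrices of the chain are
\begin{equation}\label{T}
\bT_r(\lambda)=\sum_I A_I(x,\lambda)\,\bE^I,\qquad
A_I(x,\lambda)=\prod_k\det M_{I_{k+1},I_k}(x^k,y^k;\lambda-c_k).
\end{equation}
Here $I=(I_1,\dots,I_N)$ runs over the collections of $r$-element subsets of $\{1,\dots,n\}$, and a subset is identified with a vector of zeros and ones. Thus $\bT_0=1$, and $\bT_r=0$ unless $0\le r\le n$. The relation of (\ref{T}) to the usual $\mathsf L$-operators is recalled in Sec.\,3.

We now define the local weights. Fix $j\in\{1,\dots,n\}$. Let $\alpha,\beta\in\CC^n$ satisfy $|\alpha|=|\beta|$ and $\alpha_l,\beta_l\in\ZZ$ for $l\ne j$. For generic $x,y$ and $l\neq j$ the function
\begin{equation}\label{f}
f(z)=\prod_{i=1}^n\frac{[y_i-z]_{\beta_i}}{[x_i-z]_{\alpha_i+1}}
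\end{equation}
has simple poles at the points of the finite set
\begin{equation}\label{Zl}
Z_l=\{x_l+a\delta:\ 0\le a\le\alpha_l\}\cup\{y_l+a\delta:\ \beta_l\le a<0\},\qquad a\in\ZZ.
\end{equation}
At such a pole we put $f^*(\zeta)=\lim_{z\to\zeta}[\zeta-z]f(z)$, which amounts to omitting the vanishing factor. The local weight is
\begin{equation}\label{W}
W_j(\alpha,\beta|x,y;u)=\bigl[u+\delta|\alpha|\bigr]\,\Delta(x+\delta\alpha)
\sum_z\Delta(-z)\,f(z_j)\prod_{l\ne j}f^*(z_l).
\end{equation}
The sum is over $z_l\in Z_l$ for $l\ne j$, and $z_j$ is determined by $|z|=|x|-u$. For $n=2$ it is a terminating elliptic hypergeometric series ${}_{10}W_9$, up to an explicit factor.

The $Q$-operators are
\begin{equation}\label{Q}
\bQ_j(\lambda,\mu)=(-1)^{j-1}\chi_j\sum_\alpha\ \prod_{k}W_j(\alpha^k,\alpha^{k+1}|x^k,y^k;\lambda-c_k)\ \bE^\alpha,
\qquad j=1,\dots,n.
\end{equation}
In this sum the $\alpha^k_i$ are negative integers for $i<j$ and non-negative integers for $i>j$, while $\alpha^k_j\in\CC$ is fixed by $\delta|\alpha^k|=\mu-\lambda$. The factor $\chi_j$ is local too:
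\begin{equation}\label{chi}
\chi_j=\prod_k\prod_{l<j}
\frac{\varepsilon(x^k_j-y^k_l+\mu-\lambda)\,\varepsilon(y^k_j-y^k_l)}
{\varepsilon(x^k_j-y^k_l)\,\varepsilon(y^k_j-y^k_l+\mu-\lambda)},
\qquad \varepsilon(v)=\gamma(v)\gamma(\delta-v).
\end{equation}
Since $\varepsilon(v+\delta)=-\varepsilon(v)$, we have $\chi_j=1$ for $\mu-\lambda\in\delta\ZZ$. Like the operator of \cite{Z}, (\ref{Q}) is a half-infinite series of shifts. Identities between such operators are understood coefficient by coefficient, as identities of meromorphic functions.

\begin{theorem}
The following statements hold for all $n\ge2$, $N\ge1$ and $c_k,d_k\in\CC$.
\begin{enumerate}
\item[(i)] The operators $\bQ_j(\lambda,\mu)$ are invertible. They commute with all $\bT_r(\nu)$ and all $\bQ_i(\lambda',\mu')$.
\item[(ii)] They satisfy the $T$-$Q$ relation in $\lambda$ and the adjoint relation in $\mu$:
\begin{gather}
\sum_{r=0}^n(-1)^r\,\bT_r(\lambda)\,\bQ_j(\lambda+r\delta,\mu)=0,\label{TQ}\\
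\sum_{r=0}^n(-1)^r\,\bQ_j(\lambda,\mu-r\delta)\,\bT_r(\mu-r\delta)=0.\label{QT}
\end{gather}
\item[(iii)] $\bQ_j(\lambda,\mu)\,\bQ_j(\lambda',\mu')=\bQ_j(\lambda,\mu')\,\bQ_j(\lambda',\mu)$.
\item[(iv)] For an integer $m$, the sum $\sum_j\bQ_j(\lambda,\lambda+m\delta)$ equals $0$ if $-n<m<0$ and $1$ if $m=0$. If $m>0$, it equals
\begin{equation}\label{JT}
\det_{1\le a,b\le m}\bT_{b-a+1}\bigl(\lambda+(a-1)\delta\bigr).
\end{equation}
\item[(v)] The quantum Wronskian relation holds:
\begin{equation}\label{Wr}
\det_{0\le a,b<n}\Bigl(\sum_{j}\bQ_j(\lambda+a\delta,\mu+b\delta)\Bigr)
=\prod_k\frac{\gamma(\lambda-c_k)\,\gamma(\omega^k_n(\mu))}{\gamma(\mu-c_k)\,\gamma(\omega^k_n(\lambda))}\;
e^{(\mu-\lambda)(\p_1+\dots+\p_n)}.
\end{equation}
\end{enumerate}
\end{theorem}

The determinant (\ref{JT}) is the standard expression \cite{BR} for the transfer matrix with auxiliary space $S^m\CC^n$.

To obtain operators with one spectral parameter, fix a generic $\nu$ and put
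\begin{equation}\label{one}
\bQ_j(\lambda)=\bQ_j(\lambda,\nu),\qquad \bar\bQ_j(\mu)=\bQ_j(\nu,\mu)\,\bQ_j(\nu,\nu)^{-1}.
\end{equation}
By (iii), $\bQ_j(\lambda,\mu)=\bQ_j(\lambda)\bar\bQ_j(\mu)$. So the left hand side of (\ref{Wr}) is the product of the Wronskians $\det\bQ_j(\lambda+a\delta)$ and $\det\bar\bQ_j(\mu+b\delta)$. In particular, $\bQ_1(\lambda),\dots,\bQ_n(\lambda)$ are commuting solutions of (\ref{tq0}) with local kernels and an invertible Wronskian.

\section{Transfer matrices and formal difference operators}

The matrix (\ref{M}) is an interpolation matrix. Let $\Theta(s)$ be the $n$-dimensional space of theta-functions of order $n$ whose zeros add up to $s$ (Appendix A). For $s=|x|-u$ it has the basis
$$
\phi_a(w|x,u)=\frac{[u+w-x_a]}{[u]}\prod_{i\ne a}\frac{[w-x_i]}{[x_a-x_i]},\qquad a=1,\dots,n.
$$
The function $\phi_a$ equals $1$ at $x_a$ and $0$ at the other $x_i$, and $M_{ba}=\phi_a(y_b)$. Therefore
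\begin{equation}\label{interp}
\sum_aM_{ba}(x,y;u)\,g(x_a)=g(y_b)\qquad\text{for all }g\in\Theta(|x|-u).
\end{equation}
Let $J=\{1,\dots,r\}$ and $q=(y_1,\dots,y_r,x_{r+1},\dots,x_n)$. Then (\ref{vdm}) gives
\begin{equation}\label{minor}
\det M_{J,J}(x,y;u)=\det_{a,b}\phi_a(q_b)=\frac{\bigl[|q|-s\bigr]\,\Delta(q)}{[u]\,\Delta(x)}.
\end{equation}
In particular,
\begin{equation}\label{Tn}
\bT_n(\lambda)=\prod_k\frac{[\omega^k_n(\lambda)]}{[\lambda-c_k]}\;e^{\delta(\p_1+\dots+\p_n)}.
\end{equation}

Let $\vartheta_1,\dots,\vartheta_n$ be a basis of $\Theta(0)$, and set $V_{ab}(u,x)=\vartheta_b\bigl(x_a+(u-|x|)/n\bigr)$. Up to notation, Hasegawa's $\mathsf L$-operator \cite{Has} for Belavin's $R$-matrix is
$$
\mathsf L^k(\lambda)={:}\,V(\lambda-c_k,x^k)^{-1}\,
\mathrm{diag}\bigl(e^{\delta\,\p/\p x^k_a}\bigr)\,V(\lambda-d_k,x^k)\,{:}\,,
$$
where the dots mean that the shifts are placed on the right. For $n=2$ it is Sklyanin's $\mathsf L$-operator \cite{Skl} of spin $\ell_k$, in the factorized form used in \cite{Z}, divided by $[\lambda-c_k]$. On the subspace $|x^1|=\dots=|x^N|$, formula (\ref{interp}) gives
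$$
V(\lambda-d_{k+1},x^{k+1})\,V(\lambda-c_k,x^k)^{-1}=M(x^k,y^k;\lambda-c_k).
$$
Hence $\bT_r={:}\,\mathrm{tr}\,\Lambda^r(\mathsf L^N\cdots\mathsf L^1)\,{:}$ there. All our operators act on translation invariant functions on this subspace. On such functions the right hand side of (\ref{Wr}) is a scalar, since $\omega^k_n(\lambda)=\lambda-d_{k+1}$. Operators of the form (\ref{T}) also arise from the spectral curve of the spin Ruijsenaars--Schneider model \cite{AH}. We will use the known commutativity
\begin{equation}\label{TT}
\bT_r(\lambda)\bT_{r'}(\mu)=\bT_{r'}(\mu)\bT_r(\lambda),
\end{equation}
a proof of which is included in Appendix B.

In the proofs we treat $\tau,\delta,c_k,d_k,x^k_i$ and the spectral parameters as independent variables. Nothing is lost by this. Indeed, consider a gamma-function in (\ref{Q}), or a theta-function in a denominator of (\ref{T}) or (\ref{Q}). Its argument contains a spectral parameter, or contains a difference of two coordinates with different lower indices, or (for a theta-function) is a non-zero integer multiple of $\delta$. So the identities can be specialized to any $c_k,d_k$, to any admissible $\tau,\delta$, and to $|x^1|=\dots=|x^N|$. For the same reason the coefficients are regular at generic points with $\mu-\lambda\in\delta\ZZ$.

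Let $\FF$ be the field generated over $\mathbb Q$ by the functions $[v]$, where $v$ is an integer linear combination of $\delta$, $c_k/n$, $d_k/n$, $x^k_i$ and the spectral parameters. We say that an integer array $\alpha$ has \emph{degree} $m$ if $|\alpha^k|=m$ for all $k$. For a real number $\sigma$ we define the \emph{height}
$$
h_\sigma(\alpha)=\sum_{k,i}(i-\sigma)\,\alpha^k_i.
$$
On arrays of a given degree, different heights differ by constants. Let $\cR_m$ be the space of series $\sum\varphi_\alpha\bE^\alpha$ over arrays of degree $m$, with $\varphi_\alpha\in\FF$, that have only finitely many terms below any given height. Then $\cR=\bigoplus_m\cR_m$ is a ring, and every coefficient of a product is a finite sum. If an element of $\cR_m$ has only one term of least height, then it is inverted by a geometric series. This applies to $\bT_r(\lambda)$ for $0\le r\le n$. Its lowest term $\bT^0_r(\lambda)$ is the one with $I_k=\{1,\dots,r\}$ for all $k$.

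Such series act, by finite sums, on functions on a generic lattice $x+\delta\ZZ^{nN}$ whose support is bounded above in height. These functions play the role of the ``combs'' of \cite{Z}.

\section{Local weights}

In this section $\alpha,\beta\in\ZZ^n$ and $|\alpha|=|\beta|$. Then all $n$ weights $W_j$ are defined. The function (\ref{f}) is a ratio of products of theta-functions, with $n$ more factors in the denominator than in the numerator. Hence
\begin{equation}\label{fper}
f(z+1)=(-1)^nf(z),\qquad f(z+\tau)=\mathrm{const}\cdot e^{2\pi inz}f(z).
\end{equation}
Its poles are simple, and modulo periods they form the set $Z=Z_1\cup\dots\cup Z_n$.

\begin{lemma}\label{indep}
The weight $W=W_j(\alpha,\beta|x,y;u)$ does not depend on $j$. It vanishes if $\alpha_i<0\le\beta_i$ for some $i$.
\end{lemma}

\begin{proof}
Take $j\ne j'$ and fix $z_l\in Z_l$ for $l\ne j,j'$. Put $z_j=w$ and $z_{j'}=v-w$, where $v$ is determined by $|z|=|x|-u$. Consider
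$$
F(w)=\Delta(-z)\,f(w)f(v-w).
$$
This function has period $1$. Under $w\to w+\tau$ the product $f(w)f(v-w)$ is multiplied by $e^{2\pi in(2w-v+\tau)}$, according to (\ref{fper}). In $\Delta(-z)$, the factor $[2w-v]$ is multiplied by $e^{-4\pi i(2w-v+\tau)}$, and each of the $n-2$ pairs $[w-z_l][v-w-z_l]$ is multiplied by $e^{-2\pi i(2w-v+\tau)}$. So $F$ is elliptic.

For generic $u$ the poles of $F$ are simple and lie among the points $\zeta$ and $v-\zeta$ with $\zeta\in Z$. Since $F(v-w)=-F(w)$, the residues at $\zeta$ and $v-\zeta$ are equal. The residue theorem therefore gives
$$
\sum_{z_j\in Z}\Delta(-z)\,f^*(z_j)\,f(z_{j'})=0.
$$
Multiply this by $\prod_{l\ne j,j'}f^*(z_l)$ and by the prefactor in (\ref{W}), and sum over $z_l\in Z_l$. The terms with $z_j\in Z_l$, $l\ne j,j'$, cancel, because the summand is antisymmetric in $z_j$ and $z_l$. The terms with $z_j\in Z_j$ give $W_{j'}$. The terms with $z_j\in Z_{j'}$ give $-W_j$, as one sees by exchanging $z_j$ and $z_{j'}$. Thus $W_j=W_{j'}$.

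If $\alpha_i<0\le\beta_i$, then $Z_i$ is empty, and so $W_j=0$ for any $j\ne i$.
\end{proof}

The sums (\ref{W}) are discrete analogs of the star weights of \cite{BS}. Related sums appear as elliptic $6j$-symbols in \cite{Ros}, and Lemma \ref{indep} is a transformation of the kind studied in \cite{KN}.

We also need one special value. For $J=\{1,\dots,r\}$, $0\le r\le n$,
\begin{equation}\label{corner}
W(-J,-J\,|\,x+\delta J,\,y+\delta J;\,u+r\delta)=\frac1{\det M_{J,J}(x,y;u)}.
\end{equation}
Indeed, here $f(z)=\prod_i[q_i-z]^{-1}$, with $q$ and $s$ as in (\ref{minor}). The sum in (\ref{W}) has one term, in which $z_l=q_l$ for $l\ne j$ and $q_j-z_j=|q|-s$. The ratio $\Delta(-z)/\prod_{i\ne j}[q_i-z_j]$ does not depend on $z_j$, so we may evaluate it at $z_j=q_j$. The term is then
$$
\frac{\Delta(-q)}{\bigl[|q|-s\bigr]\prod_{i\ne l}[q_i-q_l]}=\frac1{\bigl[|q|-s\bigr]\,\Delta(q)}.
$$
The prefactor is $[u]\Delta(x)$, and (\ref{corner}) follows from (\ref{minor}).

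\section{Vacuum vectors and the inversion relation}

The global vacuum vectors depend on parameters $z^k\in\CC^n$, one for each link of the chain:
\begin{equation}\label{Psi}
\Psi(x,z)=\prod_k\prod_{i,l}\frac{\gamma(x^k_i-z^k_l)}{\gamma(y^k_i-z^k_l)}.
\end{equation}
They are the rank $n$ version of the meromorphic vacuum vectors of \cite{Z}. Put $s_k=|x^k|-\lambda+c_k$. From now on $p(I)$ denotes the common size of the subsets in a collection $I$.

\begin{lemma}\label{vac}
If $|z^k|=s_k$ for all $k$, then
$$
\sum_I(-1)^{p(I)}A_I(x,\lambda)\,\Psi(x+\delta I,z)=0,
$$
where the sum is over the collections of all sizes $0,\dots,n$.
\end{lemma}

\begin{proof}
Let $g_k(w)=\prod_l[w-z^k_l]\in\Theta(s_k)$ and $M^k=M(x^k,y^k;\lambda-c_k)$. The function $\Psi$ is a product of functions of the single variables $x^k_a$. The shift of $x^k_a$ by $\delta$ multiplies it by $F^k_a=g_k(x^k_a)/g_{k-1}(y^{k-1}_a)$. Let $F^k=\mathrm{diag}(F^k_a)$. By the Cauchy--Binet formula, the sum in question equals
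$$
\det\bigl(1-M^NF^N\cdots M^1F^1\bigr)\,\Psi(x,z).
$$
Let $v^k$ be the vector with components $g_k(y^k_a)$. The vector $F^kv^{k-1}$ has components $g_k(x^k_a)$, so $M^kF^kv^{k-1}=v^k$ by (\ref{interp}). Since $v^N=v^0$, the determinant vanishes.
\end{proof}

For an integer array $\alpha$ of degree $m$ put
$$
\mathcal W(\alpha|x,\lambda)=\prod_kW(\alpha^k,\alpha^{k+1}|x^k,y^k;\lambda-c_k).
$$
Call the column $(\alpha^1_i,\dots,\alpha^N_i)$ \emph{mixed} if it has both negative and non-negative entries. The chain is closed, so in this case $\alpha^k_i<0\le\alpha^{k+1}_i$ for some $k$. By Lemma \ref{indep},
\begin{equation}\label{mixed}
\mathcal W(\alpha|x,\lambda)=0\quad\text{if $\alpha$ has a mixed column.}
\end{equation}
For $0\le r\le n$, let $K_r$ be the set of integer arrays with $\alpha^k_i<0$ for $i\le r$ and $\alpha^k_i\ge0$ for $i>r$. Define
\begin{equation}\label{B}
\bB_r(\lambda,m)=(-1)^r\sum_{\alpha\in K_r,\ \deg\alpha=m}\mathcal W(\alpha|x,\lambda)\,\bE^\alpha.
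\end{equation}
On $K_r$ the height $h_{r+1/2}$ is at least half the sum of the absolute values of the entries. Hence $\bB_r(\lambda,m)\in\cR_m$.

\begin{lemma}\label{inv}
For $0\le r\le n$ and $m\in\ZZ$,
\begin{equation}\label{DB}
\sum_{p=0}^n(-1)^p\,\bT_p(\lambda)\,\bB_r(\lambda+p\delta,m-p)=
\begin{cases}1,&m=0,\\0,&m\ne0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $\bE^\alpha$ in the left hand side is
\begin{equation}\label{coef}
(-1)^r\sum_{I:\ \alpha-I\in K_r}(-1)^{p(I)}A_I(x,\lambda)\,
\mathcal W\bigl(\alpha-I\,|\,x+\delta I,\ \lambda+p(I)\delta\bigr).
\end{equation}
The sum is empty unless $\alpha^k_i\le0$ for $i\le r$ and $\alpha^k_i\ge0$ for $i>r$, so we assume this. If $\alpha=0$, the only term has $I_k=\{1,\dots,r\}$ for all $k$. Then (\ref{coef}) equals $1$ by (\ref{corner}).

Let $\alpha\ne0$, and choose a column $j$ that contains a non-zero entry. For every $I$, the corresponding entry of $\alpha-I$ satisfies the inequality required in $K_r$. So if column $j$ of $\alpha-I$ violates the conditions of $K_r$, it is mixed. By (\ref{mixed}) we may therefore extend the sum (\ref{coef}) to all $I$ for which $\alpha-I$ satisfies the conditions of $K_r$ in the columns $l\ne j$. Call such $I$ admissible. We write all local weights in the form $W_j$.

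Put $x'^k=x^k+\delta\alpha^k$ and $y'^k=y^k+\delta\alpha^{k+1}$. The substitution
$$
(\alpha,x,\lambda)\to(\alpha-I,\ x+\delta I,\ \lambda+p(I)\delta)
$$
does not change $x'^k$, $y'^k$ or $s_k$. Hence the prefactors $\bigl[|x'^k|-s_k\bigr]\Delta(x'^k)$ in (\ref{W}) and the constraints $|z^k|=s_k$ are the same in all terms. Let $f^k_I$ be the function (\ref{f}) for the $k$-th factor of the term $I$. By the definition of $[v]_a$,
$$
\prod_{k,l}f^k_I(z^k_l)=\Psi(x+\delta I,z)\prod_{k,i,l}\frac{\gamma(y'^k_i-z^k_l)}{\gamma(x'^k_i-z^k_l+\delta)}.
$$
The last product does not depend on $I$. So Lemma \ref{vac} gives
\begin{equation}\label{mer}
\sum_{\text{all }I}(-1)^{p(I)}A_I(x,\lambda)\prod_k\Bigl(\Delta(-z^k)\prod_lf^k_I(z^k_l)\Bigr)=0
\qquad\text{for }|z^k|=s_k.
\end{equation}

Regard (\ref{mer}) as an identity in the independent variables $z^k_l$, $l\ne j$. Take its residue in all these variables at each point with
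$$
z^k_l\in y^k_l+\delta\ZZ\quad(l\le r),\qquad z^k_l\in x^k_l+\delta\ZZ\quad(l>r),
$$
and add the results. The factors $f^k_I(z^k_j)$ are regular at these points, since $\lambda$ is generic. For $l>r$, the function $f^k_I$ has a pole in $x^k_l+\delta\ZZ$ only if $(\alpha-I)^k_l\ge0$. For $l\le r$, it has a pole in $y^k_l+\delta\ZZ$ only if $(\alpha-I)^{k+1}_l<0$. Thus only admissible $I$ contribute. For these, the poles that we meet form exactly the sets (\ref{Zl}) of the term $I$. The sum of the residues is therefore (\ref{coef}) times a non-zero factor, and (\ref{coef}) vanishes.
\end{proof}

\section{Commutation relations on the lattice}

Here we prove the identities of the theorem when all spectral parameters lie in $\lambda+\delta\ZZ$. For $\mu=\lambda+m\delta$ the arrays in (\ref{Q}) are integer and $\chi_j=1$. By (\ref{mixed}), only the arrays from $K_{j-1}$ and $K_j$ contribute. Hence
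\begin{equation}\label{QB}
\bQ_j(\lambda,\lambda+m\delta)=\bB_{j-1}(\lambda,m)-\bB_j(\lambda,m).
\end{equation}
Together with Lemma \ref{inv} this gives (\ref{TQ}).

\subsubsection*{Commutativity and the adjoint relation}

Fix $r$ and let $S=e^{\delta\p_\lambda}$. Consider the ring of series $\sum_\alpha\varphi_\alpha\bE^\alpha S^{\deg\alpha}$ in which all degrees are allowed, but only finitely many terms have height $h_{r+1/2}$ below any given bound. It contains the operator (\ref{D}) and $\bB_r=\sum_m\bB_r(\lambda,m)S^m$. Lemma \ref{inv} says that $\bD\bB_r=1$.

The number $i-r-\frac12$ is negative exactly for $i\le r$. So $\bD$ has a unique term of least height, namely $(-1)^r\bT^0_r(\lambda)S^r$. Put $\bD_r=(-1)^r\bT_r(\lambda)S^r$. All terms of $1-\bD_r^{-1}\bD$ have height at least $\frac12$. Therefore $\bD$ has a two-sided inverse, and
\begin{equation}\label{geom}
\bB_r=\bD^{-1}=\sum_{a\ge0}\bigl(1-\bD_r^{-1}\bD\bigr)^a\,\bD_r^{-1}.
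\end{equation}
In particular $\bB_r\bD=1$. Taking the coefficient of $S^m$ for $r=j-1$ and $r=j$ and subtracting, we get (\ref{QT}).

Moreover, (\ref{geom}) shows that $\bB_r(\lambda,m)$ is a sum of products of the operators $\bT_p(\lambda+a\delta)$ and $\bT_r(\lambda+a\delta)^{-1}$, $a\in\ZZ$, taken with signs. Only finitely many products contribute below any given height. The factors commute by (\ref{TT}). Hence all the $\bB_r(\lambda+a\delta,m)$ commute with each other and with the transfer matrices. By (\ref{QB}), so do the $Q$-operators.

\subsubsection*{The exchange relation}

Write $\bQ(a,b)=\bQ_j(\lambda+a\delta,\lambda+b\delta)$. Fix integers $a',b,b'$ and put
$$
\psi(a)=\bQ(a,b)\bQ(a',b')-\bQ(a,b')\bQ(a',b),\qquad a\in\ZZ.
$$
We have $\psi(a')=0$ by commutativity, and $\sum_p(-1)^p\bT_p(\lambda+a\delta)\psi(a+p)=0$ by (\ref{TQ}).

We now use the height $h_j$. On the terms of $\bQ(a,b)$, and hence on those of $\psi(a)$, it takes non-negative integer values. The least height in $\bT_p$ is $N\sum_{i\le p}(i-j)$, which is minimal exactly for $p=j-1$ and $p=j$. Suppose that $\psi\not\equiv0$. Let $h$ be the least height that occurs in any $\psi(a)$, and let $\psi^0(a)$ be the part of $\psi(a)$ of height $h$. The lowest part of the recurrence reads
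$$
\bT^0_{j-1}(\lambda+a\delta)\,\psi^0(a+j-1)=\bT^0_j(\lambda+a\delta)\,\psi^0(a+j).
$$
Both coefficients are invertible, and $\psi^0(a')=0$. So $\psi^0(a)=0$ for all $a$, a contradiction. This proves (iii) on the lattice.

\subsubsection*{The sum rule and the Wronskian}

By (\ref{QB}), the sum in (iv) equals $\bB_0(\lambda,m)-\bB_n(\lambda,m)$. Arrays in $K_n$ have degree at most $-n$, and arrays in $K_0$ have non-negative degree. So for $m>-n$ the sum is $\bB_0(\lambda,m)$, which vanishes for $m<0$. For $r=0$, relation (\ref{DB}) gives $\bB_0(\lambda,0)=1$ and a recurrence that determines $\bB_0(\lambda,m)$ for $m>0$. Expansion along the first row shows that (\ref{JT}) obeys the same recurrence. This proves (iv).

Let $\mathbf Y(\lambda,\mu)$ be the determinant in (\ref{Wr}). For $\mu=\lambda$ the matrix is unitriangular by (iv), so $\mathbf Y(\lambda,\lambda)=1$. Applying (\ref{TQ}) to the row $a=0$, we find
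$$
\mathbf Y(\lambda,\mu)=\bT_n(\lambda)\,\mathbf Y(\lambda+\delta,\mu).
$$
By (\ref{Tn}), the right hand side of (\ref{Wr}) has the same two properties. So (v) holds on the lattice.

\section{From the lattice to arbitrary spectral parameters}

The continuation rests on the familiar device of expanding in the elliptic nome.

\begin{lemma}\label{cont}
Let $\varphi\in\FF$ depend on the spectral parameters $\lambda,\lambda+t_1,\dots,\lambda+t_d$. Suppose that for every $m\in\ZZ^d$ it is regular and equal to zero at generic points with $t=\delta m$. Then $\varphi=0$.
\end{lemma}

\begin{proof}
The numerator of $\varphi$ is a polynomial in theta-functions. It vanishes at $t=\delta m$ identically in the other variables, including $\tau$. Expand it in powers of $e^{\pi i\tau/4}$ by means of (\ref{theta}). Each coefficient is a Laurent polynomial in $e^{\pi it_1},\dots,e^{\pi it_d}$. It vanishes whenever all its arguments are integer powers of $e^{\pi i\delta}$. There are infinitely many such powers, so the coefficient is zero.
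\end{proof}

To apply the lemma we must separate the gamma-functions in (\ref{Q}). Put
$$
\Omega=\prod_k\prod_{i<l}\frac{\gamma(y^k_i-x^k_l)}{\gamma(x^k_i-x^k_l)},\qquad
\rho_j(\lambda)=\prod_k\frac{\gamma(\omega^k_j(\lambda))}{\gamma(\omega^k_{j-1}(\lambda))},
$$
\begin{equation}\label{U}
\bU_j(\lambda,\mu)=\Omega^{-1}\,\frac{\rho_j(\mu)}{\rho_j(\lambda)}\,e^{(\mu-\lambda)\p_j}\,\Omega.
\end{equation}
The functions $\omega^k_r$ commute with all $\p_j$. Hence the $\bU_j$ commute with each other and satisfy the exchange relation (iii). The product $\bU_1(\lambda,\mu)\cdots\bU_n(\lambda,\mu)$ is the right hand side of (\ref{Wr}). From $\gamma(v+\delta)=[v]\gamma(v)$ we also get
\begin{equation}\label{UR}
\cR\,\bU_j=\bU_j\,\cR,\qquad \bU_j(\lambda+a\delta,\mu+b\delta)\in\bU_j(\lambda,\mu)\,\cR\quad(a,b\in\ZZ).
\end{equation}

\begin{lemma}\label{fact}
$\bQ_j(\lambda,\mu)=\bU_j(\lambda,\mu)\,\mathbf q_j$, where $\mathbf q_j$ is an invertible element of $\cR_0$.
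\end{lemma}

\begin{proof}
Let $t=\mu-\lambda$. We compute a term of (\ref{W}) up to a factor from $\FF$ and omit the index $k$. Only the factor $i=j$ in (\ref{f}) is not a finite product. It contributes
$$
\prod_{l=1}^n\frac{\gamma(x_j-z_l)\,\gamma(y_j+t-z_l)}{\gamma(y_j-z_l)\,\gamma(x_j+t-z_l)}.
$$
Here $z_l$ matters only modulo $\delta\ZZ$. So we may put $z_l=y_l$ for $l<j$, $z_l=x_l$ for $l>j$, and $z_j=x_j-\omega_{j-1}(\lambda)$.

Now take the product over the chain. The factors with $l=j$ give $\rho_j(\mu)/\rho_j(\lambda)$. Those with $l>j$ give the part of the coefficient of $\Omega^{-1}e^{t\p_j}\Omega$ that comes from the pairs $j<l$. Those with $l<j$, multiplied by $\chi_j$, become
$$
\prod_k\prod_{l<j}\frac{\gamma(y^k_l-x^k_j-t)\,\gamma(y^k_l-y^k_j)}{\gamma(y^k_l-x^k_j)\,\gamma(y^k_l-y^k_j-t)}
$$
up to a factor from $\FF$. Since $y^k_l-y^k_j=x^{k+1}_l-x^{k+1}_j$, this is the remaining part of that coefficient. Thus $\mathbf q_j=\bU_j^{-1}\bQ_j$ is a series over integer arrays of degree $0$ with coefficients in $\FF$.

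The term labelled by $\alpha$ has height $\sum_{k}\sum_{i\ne j}(i-j)\alpha^k_i$, and each summand is non-negative. So $\mathbf q_j\in\cR_0$. The least height is attained only when $\alpha^k_i=-1$ for $i<j$ and $\alpha^k_i=0$ for $i>j$. For this $\alpha$ each set $Z_l$, $l\neq j$, consists of one point, and the weight is a single non-zero product. Hence $\mathbf q_j$ is invertible.
\end{proof}

We can now finish the proof of the theorem. Invertibility follows from Lemma \ref{fact}, and (iv) has been proved. Let $\mathbf X$ be the difference of the two sides of any identity in (i), (ii) or (iii). By Lemma \ref{fact} and the properties of the $\bU_j$, we have $\mathbf X\in\bU\cR$, where $\bU$ is one of the operators (\ref{U}) or a product of two of them. By Sec.\,6, the coefficients of $\bU^{-1}\mathbf X$ vanish when all spectral parameters lie in $\lambda+\delta\ZZ$. Lemma \ref{cont} gives $\mathbf X=0$.

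Finally, expand the determinant in (\ref{Wr}) by linearity in the rows:
$$
\mathbf Y(\lambda,\mu)=\sum_{j_0,\dots,j_{n-1}}\ \det_{a,b}\bQ_{j_a}(\lambda+a\delta,\mu+b\delta).
$$
If two indices $j_a$ coincide, then all $2\times2$ minors in the corresponding two rows vanish by (iii). The other terms lie in $\bU_1\cdots\bU_n\,\cR$ by (\ref{UR}). So Lemma \ref{cont} extends (v) from the lattice to all $\lambda,\mu$. The theorem is proved.

\section{Consequences and special cases}

\subsubsection*{The general solution and the $Q$-$Q$ relations}

The operators (\ref{one}) exhaust the solutions of (\ref{tq0}). Indeed, let $\mathbf F(\lambda)$ be any solution on which our operators can act from the left. The matrix $\Phi(\lambda)=(\bQ_j(\lambda+a\delta))_{a,j}$ is invertible by (v). It satisfies the same first order system as the column $(\mathbf F(\lambda+a\delta))_{0\le a<n}$. Applying $\Phi^{-1}$ to this column, we get $\mathbf F(\lambda)=\sum_j\bQ_j(\lambda)\mathbf C_j(\lambda)$ with $\delta$-periodic $\mathbf C_j$.

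The $Q$-operators of the intermediate levels of nesting are the minors
$$
\bQ_J(\lambda)=\det\bigl(\bQ_j(\lambda+a\delta)\bigr)_{0\le a<r,\ j\in J},
$$
where $J$ is an ordered $r$-element subset. Since the entries commute, Jacobi's identity for determinants gives
$$
\bQ_{Jij}(\lambda)\,\bQ_J(\lambda+\delta)=\bQ_{Ji}(\lambda)\,\bQ_{Jj}(\lambda+\delta)-\bQ_{Ji}(\lambda+\delta)\,\bQ_{Jj}(\lambda).
$$

\subsubsection*{The homogeneous chain}

Suppose that all $c_k=0$, and let $j=1$. The term of (\ref{W}) with $z_l=x_l+a_l\delta$ contains the factor $\gamma(x_1-z_1)=\gamma(\lambda+\delta\sum_{l>1}a_l)$. It has a pole at $\lambda=0$ only if all $a_l=0$. So one term of each weight survives in the limit
$$
\lim_{\lambda\to0}\Bigl(\frac{\gamma(\delta)}{\gamma(\lambda)}\Bigr)^N\bQ_1(\lambda,\mu)=[\mu]^N\,\bH(\mu),
$$
and we obtain
\begin{equation}\label{H}
\bH(\mu)=\sum_\alpha\prod_k\left(\frac{\Delta(x^k+\delta\alpha^k)}{\Delta(x^k)}
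\prod_{i,l}\frac{[y^k_i-x^k_l]_{\alpha^{k+1}_i}}{[x^k_i-x^k_l+\delta]_{\alpha^k_i}}\right)\bE^\alpha.
\end{equation}
Here $\alpha^k_2,\dots,\alpha^k_n$ are non-negative integers and $\delta|\alpha^k|=\mu$. By the theorem, these operators commute with each other and with the $\bT_r$, and $[\mu]^N\bH(\mu)$ satisfies (\ref{QT}). For $\mu=m\delta$ with an integer $m\ge0$ the sum is finite. If in addition $N=1$, it is the Noumi--Sano operator, and (\ref{QT}) becomes the Wronski relation of \cite{NS}.

Now let $n=2$, $\delta=2\eta$, $d_k=4\ell\eta$ and $x^k=(z_k,-z_k)$, and number the sites in the opposite order. In the rest of this section $\lambda$ is the spectral parameter of \cite{Z}, so that $\mu=2\lambda+2\ell\eta$. The transfer matrix and the $Q$-operator of \cite[Sec.\,2]{Z} are
$$
\bT(\lambda)=[\mu]^N\bT_1(\mu),\qquad
\bQ^+(\lambda)=\mathrm{const}\cdot\Bigl(\frac{\gamma(\mu+2\eta)}{\gamma(\mu-4\ell\eta)}\Bigr)^N\bH(\mu).
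$$
The term of (\ref{H}) with all $\alpha^k_2=0$ gives the product of gamma-functions in that paper, and the sum over each $\alpha^k_2$ gives one series ${}_6W_5$. Relation (\ref{QT}) turns into
$$
\bT(\lambda)\bQ^+(\lambda)=[2\lambda-2\ell\eta]^N\bQ^+(\lambda+\eta)+[2\lambda+2\ell\eta]^N\bQ^+(\lambda-\eta).
$$
So our theorem contains the main result of \cite{Z}.

\subsubsection*{The Wronskian of Zabrodin's operators}

In \cite[Sec.\,7]{Z} a second solution $\bQ^-$ is given. The Wronskian
$$
\mathbf W(\lambda)=\bQ^+(\lambda+\eta)\bQ^-(\lambda)-\bQ^+(\lambda)\bQ^-(\lambda+\eta)
$$
is written there as
$$
\theta_1^N(2\lambda+2\ell\eta|2\eta)\,
\frac{\Gamma^N(2\lambda+2\ell\eta+2\eta)}{\Gamma^N(2\lambda-2\ell\eta+2\eta)}\;\mathbf p(\lambda)
$$
times an explicit operator independent of $\lambda$. The factor $\mathbf p(\lambda)$, normalized by $\mathbf p(\ell\eta)=1$, remained unknown. Lemma \ref{cont} determines it.

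Multiply the leading terms of $\bQ^+(\lambda+\eta)$ and $\bQ^-(\lambda)$. The $\lambda$-dependent factors that do not cancel are
$$
w(\lambda)=\prod_{i=1}^N\frac{\Gamma(z_i-z_{i+1}+2\lambda+2\eta)\,\Gamma(z_{i+1}-z_i-2\lambda)}
{\Gamma(2\lambda-2\ell\eta+2\eta)\,\Gamma(-2\lambda-2\ell\eta)}.
$$
Up to a common factor independent of $\lambda$, all coefficients of $w^{-1}\mathbf W$ lie in $\FF$. Both $w$ and $\mathbf W$ satisfy $[2\lambda-2\ell\eta]^NX(\lambda)=[2\lambda+2\ell\eta]^NX(\lambda-\eta)$. So $w^{-1}\mathbf W$ is $\eta$-periodic. Lemma \ref{cont}, applied to the difference of its values at two points, shows that it does not depend on $\lambda$. With the help of (\ref{refl}) we obtain
$$
\mathbf p(\lambda)=\prod_{i=1}^N\frac{\theta_1(z_i-z_{i+1}+2\ell\eta\,|\,2\eta)}{\theta_1(z_i-z_{i+1}+2\lambda\,|\,2\eta)}.
$$
(Its multiplier under $\lambda\to\lambda+\eta$ is $(-e^{4\pi i\lambda})^Ne^{2\pi iN\eta}$. The first factor is missing in \cite{Z}.)

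\section{Concluding remarks}

We have constructed a full set of $Q$-operators with local kernels for the inhomogeneous elliptic chain of any rank. Locality is possible because we do not require a $Q$-operator to be the identity at some point. For the same reason the result does not imply that a generic inhomogeneous chain has local Hamiltonians.

Three limitations should be mentioned. First, as in \cite{Z}, the operators are series of shifts acting on combs. We make no claim about their convergence on spaces of continuous functions, or about spectra. Second, the assumption $\delta\notin\mathbb Q+\mathbb Q\tau$ is kept, because the weights have the factors $[a\delta]$ in their denominators. Third, for $n>2$ the representations at the sites are the continuations of symmetric powers to complex spin. More general representations of the higher rank Sklyanin algebra are not treated.

\appendix
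\section*{Appendix A}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\subsubsection*{Theta-functions}

The odd theta-function is
\begin{equation}\label{theta}
[v]=\theta_1(v|\tau)=-\sum_{a\in\ZZ+1/2}e^{\pi i\tau a^2+2\pi ia(v+1/2)}.
\end{equation}
It has simple zeros at $\ZZ+\tau\ZZ$ and satisfies $[v+1]=-[v]$ and $[v+\tau]=-e^{-\pi i\tau-2\pi iv}[v]$. The space $\Theta(s)$ consists of the entire functions with
$$
g(w+1)=(-1)^ng(w),\qquad g(w+\tau)=(-1)^ne^{-\pi in\tau-2\pi i(nw-s)}g(w).
$$
It has dimension $n$ and contains $\prod_{l=1}^n[w-z_l]$ whenever $|z|=s$. For any basis $g_1,\dots,g_n$,
\begin{equation}\label{vdm}
\det_{a,b}g_a(w_b)=\mathrm{const}\cdot\bigl[|w|-s\bigr]\,\Delta(w).
\end{equation}

\subsubsection*{Elliptic gamma-function}

Ruijsenaars' function \cite{Ru}
$$
\Gamma(v)=\prod_{a,b\ge0}\frac{1-e^{2\pi i((a+1)\tau+(b+1)\delta-v)}}{1-e^{2\pi i(a\tau+b\delta+v)}}
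$$
satisfies $\Gamma(v+\delta)=Ce^{\pi iv}[v]\Gamma(v)$, where $C\ne0$ depends only on $\tau$. It also satisfies
\begin{equation}\label{refl}
\Gamma(-v)\Gamma(v+\delta)=\mathrm{const}\cdot\frac{e^{\pi iv}}{\theta_1(v|\delta)}.
\end{equation}
We fix a branch of $\log C$ and put $\gamma(v)=C^{-v/\delta}e^{-\pi iv(v-\delta)/(2\delta)}\Gamma(v)$. Then $\gamma(v+\delta)=[v]\gamma(v)$. This function has a simple pole at $0$ and is finite and non-zero at $\delta,2\delta,\dots$ For an integer $m\ge0$,
$$
[v]_m=\prod_{a=0}^{m-1}[v+a\delta],\qquad [v]_{-m}=\prod_{a=1}^{m}[v-a\delta]^{-1}.
$$

\section*{Appendix B}
\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}

Relation (\ref{TT}) is a standard consequence of the Yang--Baxter equation and fusion (cf.\ \cite{Has}). We give a proof in our notation. For a function $F(w_1,\dots,w_m)$ put
$$
(R_p(\xi)F)(w)=\frac{[\delta][w_p-w_{p+1}-\xi]\,F(w)+[\xi][w_p-w_{p+1}+\delta]\,F(\sigma_pw)}{[w_p-w_{p+1}]},
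$$
where $\sigma_p$ exchanges the components $p$ and $p+1$. This is the Shibukawa--Ueno operator. It satisfies the Yang--Baxter equation \cite{SU,FP}
\begin{equation}\label{YB}
R_p(\xi)R_{p+1}(\xi+\xi')R_p(\xi')=R_{p+1}(\xi')R_p(\xi+\xi')R_{p+1}(\xi).
\end{equation}
Fix a generic $x\in\CC^n$. For $\vec u=(u_1,\dots,u_m)$ let $\mathcal V(\vec u)=\bigotimes_p\Theta\bigl(|x|+(p-1)\delta-u_p\bigr)$, regarded as a space of functions of $w$. The operator $R_p(u_p-u_{p+1})$ maps $\mathcal V(\vec u)$ to $\mathcal V(\sigma_p\vec u)$. Indeed, both terms have the required multipliers, and the pole at $w_p=w_{p+1}$ cancels.

Given a word $(a_1,\dots,a_m)$ in the letters $1,\dots,n$, put $x^{(p)}=x+\delta(e_{a_1}+\dots+e_{a_{p-1}})$, where $e_a$ are the basis vectors. We call the point with coordinates $w_p=x^{(p)}_{a_p}$ an \emph{$x$-node} of content $\sum_pe_{a_p}$. The products $\prod_p\phi_{a_p}(w_p|x^{(p)},u_p)$ form a basis of $\mathcal V(\vec u)$ dual to the $x$-nodes. So every function on the $x$-nodes extends uniquely to an element of $\mathcal V(\vec u)$. Restricting the extension to the $y$-nodes, we obtain a linear map $\mathcal M(\vec u)$.

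If $w$ is a node, then either $\sigma_pw$ is a node of the same content, or $w_{p+1}=w_p+\delta$ and the coefficient of $F(\sigma_pw)$ vanishes. Thus $R_p(\xi)$ acts on functions on the nodes and preserves the content. We conclude that
\begin{equation}\label{RM}
R_p(u_p-u_{p+1})\,\mathcal M(\vec u)=\mathcal M(\sigma_p\vec u)\,R_p(u_p-u_{p+1}).
\end{equation}

Now let $m=r+r'$ and
$$
\vec u=\bigl(u+(r-1)\delta,\dots,u+\delta,u,\ u'+(r'-1)\delta,\dots,u'+\delta,u'\bigr).
$$
Let $\mathcal K_{r,r'}$ be the space of functions on the nodes that are annihilated by $R_p(\delta)$ for all $p\ne r$. Such a function vanishes at a word with two equal adjacent letters inside one of the two blocks. Exchanging distinct adjacent letters inside a block multiplies its value by a fixed non-zero number. So the function is determined by its values at the words that are strictly increasing in each block. These words are labelled by pairs of subsets $(I,I')$ of sizes $r,r'$. Put
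$$
F_{I,I'}(w)=\prod_{p<q}{}'\,\frac{[w_p-w_q+\delta]}{[w_p-w_q]}\ \det_{a\in I,\ p\le r}\phi_a(w_p|x,u)\ \det_{a\in I',\ p>r}\phi_a(w_p|x+\delta I,u'),
$$
where the primed product is over the pairs inside one block. These functions lie in $\mathcal V(\vec u)$ and are annihilated by $R_p(\delta)$ for $p\ne r$. The product of the two determinants equals $1$ at the $x$-node $(I,I')$ and $0$ at the other increasing words. So the $F_{I,I'}$ restrict to a basis of $\mathcal K_{r,r'}$. Evaluating them at the $y$-nodes, we find that $\mathcal M(\vec u)$ has the matrix
$$
\det M_{J,I}(x,y;u)\ \det M_{J',I'}(x+\delta I,y+\delta J;u')
$$
in these bases.

Let $\mathcal M^k$ be this map for $x=x^k$, $y=y^k$, $u=\lambda-c_k$ and $u'=\mu-c_k$. We identify the $y^k$-nodes with the $x^{k+1}$-nodes by a translation, which commutes with the $R_p$. Let $\Pi^k$ be the projector onto the content $\alpha^k$. By (\ref{T}), the coefficient of $\bE^\alpha$ in $\bT_r(\lambda)\bT_{r'}(\mu)$ is
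\begin{equation}\label{trace}
\mathrm{tr}_{\mathcal K_{r,r'}}\bigl(\mathcal M^N\Pi^N\cdots\mathcal M^1\Pi^1\bigr).
\end{equation}
Let $R$ be the product of $rr'$ operators $R_p$ that moves the first block past the second one according to (\ref{RM}). The arguments of these operators lie in $\lambda-\mu+\delta\ZZ$ and do not depend on $k$. Since $R_p(0)$ is the scalar $[\delta]$, the operator $R$ is invertible for generic $\lambda-\mu$. By (\ref{YB}) it maps $\mathcal K_{r,r'}$ into $\mathcal K_{r',r}$, and these spaces have the same dimension. By (\ref{RM}) it conjugates the operator in (\ref{trace}) to the corresponding operator for $\bT_{r'}(\mu)\bT_r(\lambda)$. The two traces are equal, which proves (\ref{TT}).

\end{document}
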